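\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Pq{\mathrm P}
\def\Eq{\mathrm E}
\def\cC{\mathcal C}
\def\fin{\hfill $\square$}

\title{\textsc{Random walk in a stationary environment\\ with two free directions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider uniformly elliptic Markov chains on $\Z^d$, $d\geq3$, in a stationary random environment, with no assumption of mixing, symmetry or weak disorder. The walk is transient whenever the local drifts lie in a closed convex cone containing no hyperplane, for instance when only two of its coordinates are balanced. Every other closed convex cone carries a recurrent example. The walk is also transient in every stationary stratified environment whose strata have dimension at least two, whatever their codimension. Both results come from a deterministic inequality, which bounds the trace of the Green matrix of a finite set by a multiple of its cardinality.
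\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS subject classifications: 60J10, 60K37.}\\
\textit{Key words and phrases: Markov chain, transience, random environment, stratification, Green function.}}}

\section{Introduction}

A uniformly elliptic random walk in an i.i.d.\ environment on $\Z^d$ is conjectured to be transient when $d\geq3$. The question goes back to Kalikow \cite{kal} and is still open. One way to approach it is to give the environment some structure. In the stratified media of Matheron and de Marsily \cite{mama} and of Campanino and Petritis \cite{cp}, the transition laws depend on one coordinate only. Br\'emont \cite{jb2} found a recurrence criterion for such media, and deduced in \cite{jb3} that independent strata of codimension one give transience when $d\geq3$. We prove here that two ``free'' directions suffice, in a sense that does not require stratification, and that independence can then be dropped.

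\medskip\noindent
An environment is a family $(\omega(x,\cdot))_{x\in\Z^d}$ of probability measures on $\Z^d$. It defines a Markov chain $(S_n)_{n\geq0}$ with kernel $P(x,y)=\omega(x,y-x)$, local drift $\varepsilon(x)=\sum_k k\,\omega(x,k)$ and Green function $G=\sum_{n\geq0}P^n$. A random environment is \emph{stationary} if its law is invariant under the translations of $\Z^d$. We write $\E$ for the expectation over the environment, and $\Pq$, $\Eq$ for chains in a fixed environment. The following is assumed throughout.

\begin{hyp}\label{hypo}
We have $d\geq3$, and there is a deterministic $\eta>0$ such that, for all $x\in\Z^d$, $\omega(x,\pm e_i)\geq\eta$ for $1\leq i\leq d$ and $\omega(x,k)=0$ for $|k|>1/\eta$.
\end{hyp}

Apart from stratified media and walks that escape in a given direction, transience is known in a few situations; see the surveys \cite{zei,dr}. Sabot \cite{sab} proved it for Dirichlet environments, by an exact time reversal. Weak isotropic disorder is treated in \cite{bk,bz}, and Baur \cite{baur} studies weak reflection-invariant disorder with one balanced coordinate. In \cite{bsz}, at least five coordinates perform a simple random walk. Without any mixing, the basic result is that the walk is transient in a stationary \emph{balanced} environment, where all $d$ coordinates are martingales. This rests on Lawler's work \cite{law}; see \cite[Section 3.3]{zei} and \cite{gz}. In the opposite direction, stationary drifts with long-range dependence can trap the walk in any dimension \cite{bd,tan}. The recently announced proofs of the directional zero-one law and of the ballisticity conjecture \cite{oa} concern escape in a fixed direction, which is a different question.

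\medskip
Our main result determines exactly which convex cones of drifts force transience. Hyperplanes are understood to be linear.

\begin{thm}\label{cone}
Let $\cC\subset\R^d$ be a closed convex cone.

\smallskip\noindent
i) Suppose that $\cC$ contains no hyperplane. Then every stationary environment with $\varepsilon(0)\in\cC$ a.s.\ satisfies
$$\E\,G(0,0)\leq C(d,\eta,\cC)<\infty.$$
In particular the walk is transient in almost every realization.

\smallskip\noindent
ii) Suppose that $\cC$ contains a hyperplane. Then there is a stationary ergodic nearest-neighbour environment, satisfying Hypothesis \ref{hypo} for some $\eta$, with $\varepsilon(0)\in\cC$ a.s., in which the walk is a.s.\ recurrent.
\end{thm}

\noindent
The only exceptional cones are thus the hyperplanes, the half-spaces and $\R^d$.

\begin{cor}\label{coro}
In a stationary nearest-neighbour environment, the walk is a.s.\ transient in each of the following cases.

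\smallskip\noindent
i) $\omega(0,e_1)=\omega(0,-e_1)$ and $\omega(0,e_2)=\omega(0,-e_2)$ a.s.

\smallskip\noindent
ii) $\omega(0,\cdot)$ is a.s.\ a convex combination of $d-1$ fixed probability measures. This holds in particular for every two-valued environment.
\end{cor}

\noindent
In $i)$ nothing is required of the other $d-2$ directions beyond ellipticity, and the two martingale coordinates have variances that depend on the whole position. The velocity in two-valued i.i.d.\ environments has recently been studied by Holmes and Salisbury \cite{hs}.

\medskip
We next turn to stratified environments of arbitrary codimension.

\begin{thm}\label{strat}
Consider a stationary environment.

\smallskip\noindent
i) If $\omega(x,\cdot)$ does not depend on $(x_1,x_2)$, then $\E\,G(0,0)\leq C(d,\eta)$.

\smallskip\noindent
ii) Suppose that the jumps are to nearest neighbours and that $\omega(x,\cdot)$ does not depend on $x_d$. For $y\in\Z^{d-1}$ write $\omega(y,\pm e_d)=r_y(1\pm\alpha_y)/2$. If the $\alpha_y$ are i.i.d.\ with a bounded density, and independent of $(\omega(y,\pm e_i))_{y,\,i<d}$, then $\E\,G(0,0)<\infty$.
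\end{thm}

\noindent
Item $i)$ removes both the independence and the codimension-one assumption from the transience result of \cite{jb3} recalled above. (Ellipticity along the strata is expressed there through a covariance matrix.) Item $ii)$ is a counterpart in higher codimension of the planar results of \cite{cp,jb3} on random drifts along the strata. It fails without an assumption on the $\alpha_y$: for the hyperplane $e_d^\perp$, the recurrent example of Theorem \ref{cone} $ii)$ does not depend on $x_d$.

\medskip
Randomness plays almost no role in Theorems \ref{cone} $i)$ and \ref{strat} $i)$. For finite $\Lambda\subset\Z^d$, let $P_\Lambda$ be the restriction of $P$ to $\Lambda\times\Lambda$ and let $G_\Lambda=\sum_{n\geq0}P_\Lambda^n$, which is finite by ellipticity.

\begin{thm}\label{trace}
Fix an environment and assume one of the following.

\smallskip\noindent
a) There are linearly independent unit vectors $u_1,u_2$ with $u_1\cdot\varepsilon(x)\geq0$ and $u_2\cdot\varepsilon(x)\geq0$ for all $x$.

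\smallskip\noindent
b) $\omega(x,\cdot)$ does not depend on $(x_1,x_2)$.

\smallskip\noindent
Then there is a constant $C$, depending only on $d,\eta$ (and $u_1,u_2$), such that for every finite $\Lambda\subset\Z^d$,
\begin{equation}\label{tr}
\sum_{x\in\Lambda}G_\Lambda(x,x)\leq C|\Lambda|.
\end{equation}
\end{thm}

\noindent
\textit{Remark.} Only an average of the Green function can be bounded. Take a walk on $\Z^3$ whose first two coordinates move like simple random walk and whose third is pushed towards $0$. It satisfies both $a)$ and $b)$, and it is recurrent. Even balanced deterministic environments can be recurrent in dimension three \cite{zei}.

\medskip\noindent
\textit{Remark.} Here is the idea of the proof. Two free directions bring the return probability down to about $1/n$, which just fails to be summable. The missing factor has to come from a third direction, along which the walk may be trapped. Holding the walk for a time $e^a$ takes a valley of depth of order $a$. We attach to each such valley a site that can serve for no other value of $a$, so that the sum over all time scales costs only the volume.

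\section{Preliminaries}

Decreasing $\eta$, we assume that $N=1/\eta$ is an integer. We fix a linear surjection $\Pi:\R^d\to\R^2$. Constants $C$ may change from line to line, but never depend on the environment, on $\Lambda$ or on the time scale.

\begin{defi}\label{disp}
The environment is $(\Pi,C_0)$-dispersive if, for every integer $t\geq2$, there is $\xi\in\R^2$ with $|\xi|\leq1$ such that the kernel
$$K(x,y)=(1-1/t)\,P(x,y)\,e^{-\xi\cdot\Pi(y-x)}$$
has row sums at most $1-1/(2t)$ and satisfies
\begin{equation}\label{occ}
\sum_{n\geq0}\sum_{y\in A}K^n(x,y)\leq C_0\sqrt{tM}
\end{equation}
for all $x\in\Z^d$ and all $A\subset\Z^d$ such that $\Pi(A)$ is covered by $M$ discs of radius $1$.
\end{defi}

\noindent
Thus $K$ is the kernel of a killed chain, with mean lifetime at most $2t$. The exponential factor does not change the weight of a closed path.

\medskip
Since $d\geq3$, there is $v\neq0$ with $\Pi v=0$. After permuting and reflecting the coordinates, we can take $v_1=1$ and $0\leq v_i\leq1$. Join the successive points $(\lfloor kv_i\rfloor)_{1\leq i\leq d}$, $k\in\Z$, by increasing nearest-neighbour paths, changing the first coordinate last. This gives a bi-infinite self-avoiding path on which $\Pi$ is bounded. Its first coordinate takes each integer value at least once and at most $d$ times. We call \emph{fibres} the translates of this path by $\{0\}\times\Z^{d-1}$, each with its natural order. Every site belongs to at least one and at most $d$ fibres, and the image of a fibre under $\Pi$ has diameter at most $C$.

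\begin{defi}
Let $\Lambda\subset\Z^d$ be finite.

\smallskip\noindent
i) For $y\in\Lambda$, set $\mu(y)=\sum_{x\in\Lambda}G_\Lambda(x,y)$ and $V(y)=\lfloor\log_N\mu(y)\rfloor$.

\smallskip\noindent
ii) Let $\ell$ be a fibre and $y\in\ell\cap\Lambda$. Let $y'$ be the last site before $y$ on $\ell$ which is outside $\Lambda$ or satisfies $V(y')\leq V(y)$. The label of $y$ on $\ell$ is
$$\lambda(\ell,y)=\max\{V(z)-V(y)~|~z\in\ell,~y'<z\leq y\}.$$

\noindent
iii) For an integer $a\geq1$, set $w_a(\ell,y)=N^{-a}+1_{\{\lambda(\ell,y)=a\}}$ and $W_a(y)=\sum_{\ell\ni y}w_a(\ell,y)$.
\end{defi}

We have $\mu=1+\mu P_\Lambda$. Hence $\mu(y)\geq\eta\mu(x)$ and $|V(x)-V(y)|\leq1$ for neighbours $x,y\in\Lambda$. The function $-V$ plays the role of a potential, and it does not depend on any time scale. Since a site has only one label on each fibre,
\begin{equation}\label{budget}
\sum_{a\geq1}W_a(y)\leq2d,\qquad y\in\Lambda.
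\end{equation}

\begin{lemme}\label{label}
Let $I\subset\Lambda$ be an interval of a fibre $\ell$ and let $a\geq1$. If $V\leq\max_IV-a$ at both endpoints of $I$, then some $y\in I$ has $\lambda(\ell,y)=a$.
\end{lemme}

\noindent\textit{Proof of the lemma:}
Let $z$ maximize $V$ on $I$, and let $y$ be the first site after $z$ with $V(y)=V(z)-a$. It exists and lies in $I$, because $V$ is integer-valued with steps at most $1$. We have $V>V(y)$ on $[z,y)$, and $V\leq V(y)$ at the first site of $I$. So $y'\in I$ and $y'<z$, which gives $\lambda(\ell,y)=a$. \fin

\medskip
We shall also use a classical construction, a form of Alexandrov's theorem (see \cite{aha}). Write $\partial\varphi$ for the subdifferential of a convex function $\varphi$.

\begin{lemme}\label{alex}
For distinct $z_1,\dots,z_M\in\R^2$, there is a convex $\sqrt M$-Lipschitz function $\varphi$ on $\R^2$ such that each $\partial\varphi(z_j)$ has area at least $1$.
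\end{lemme}

\noindent\textit{Proof of the lemma:}
Let $D$ be the closed disc of area $M$ centred at $0$. For $c\in\R^M$, set $\chi_c(p)=\max_j(p\cdot z_j-c_j)$ and $J(c)=\int_D\chi_c+\sum_jc_j$. The function $J$ is continuous, is unchanged when a constant is added to all the $c_j$, and is at least $\sum_j(c_j-\min_ic_i)$ minus a constant. It therefore has a minimizer $c$.

Let $D_j$ be the set of $p\in D$ where the index $j$ attains the maximum. Ties have zero area, so $0=\partial J/\partial c_j=1-|D_j|$. Set $\varphi(z)=\sup_{p\in D}(p\cdot z-\chi_c(p))$. Then $\varphi(z_j)\leq c_j$, while $\varphi(z)\geq c_j+p\cdot(z-z_j)$ for $p\in D_j$ and all $z$. Hence $D_j\subset\partial\varphi(z_j)$. \fin

\section{Proof of the results}

The core of the paper is the following statement.

\begin{prop}\label{main}
A $(\Pi,C_0)$-dispersive environment satisfies \eqref{tr}, with $C=C(d,\eta,\Pi,C_0)$.
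\end{prop}

\noindent
- {\it Proof of Proposition \ref{main}.} Fix $\Lambda$, a site $o\in\Lambda$ and an integer $a\geq1$. Set
$$R=N^a,\qquad t=R^8,\qquad\theta=1-1/t,\qquad p=p_a(o)=\sum_{n\geq t}\theta^nP_\Lambda^n(o,o).$$
Our aim is to bound $p$. Introduce, for $x\in\Lambda$,
$$g(x)=\sum_{n\geq0}\theta^nP_\Lambda^n(o,x),\qquad H(x)=\sum_{n\geq0}\theta^nP_\Lambda^n(x,o),\qquad q=gH,\qquad f=g/\mu,$$
and extend $H$ by $0$ outside $\Lambda$. We regard $q$ as a measure and put $\Lambda_0=\{x\in\Lambda~|~q(x)>0\}$. By ellipticity, a neighbour in $\Lambda$ of a site of $\Lambda_0$ belongs to $\Lambda_0$.

Call $x\in\Lambda_0$ \emph{rough} if it has a neighbour $y$ with $H(y)<(1-1/R)H(x)$, or a neighbour $y\in\Lambda$ with $f(y)<(1-1/R)f(x)$. If $x\in\Lambda_0$ is not rough, all its neighbours are in $\Lambda_0$.

\begin{lemme}\label{rough}
The set of rough sites has $q$-measure at most $CR^2H(o)$.
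\end{lemme}

\noindent\textit{Proof of the lemma:}
For $x,y\in\Lambda$, let $F(x,y)=\theta g(x)P(x,y)H(y)$. It vanishes unless $x,y\in\Lambda_0$. The equations satisfied by $g$ and $H$, together with $g(o)=H(o)$, give
$$\sum_yF(x,y)=\sum_yF(y,x)=q(x)-H(o)1_{\{x=o\}}.$$
So $F$ has total mass $q(\Lambda)-H(o)$, and $\sum_{x,y}F(x,y)(u(y)-u(x))=0$ for every function $u$ on $\Lambda_0$.

Let $\Psi(r)=r\log r-r+1\geq0$, with $\Psi(0)=1$. We have $\theta q(x)P(x,y)H(y)/H(x)=F(x,y)$. Taking $u=\log H$ therefore gives
\begin{equation}\label{en1}
\sum_{x\in\Lambda_0}\sum_{y\in\Z^d}\theta q(x)P(x,y)\,\Psi\Big(\frac{H(y)}{H(x)}\Big)=-(q(\Lambda)-H(o))+\theta q(\Lambda)\leq H(o).
\end{equation}
The reversed kernel $P^*(x,y)=\mu(y)P(y,x)/\mu(x)$ on $\Lambda$ has row sums at most $1$, and it is at least $\eta^2$ on pairs of neighbours. Moreover $\theta q(x)P^*(x,y)f(y)/f(x)=F(y,x)$. Taking $u=\log f$, we obtain in the same way
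\begin{equation}\label{en2}
\sum_{x\in\Lambda_0}\sum_{y\in\Lambda}\theta q(x)P^*(x,y)\,\Psi\Big(\frac{f(y)}{f(x)}\Big)\leq H(o).
\end{equation}
Since $\Psi(r)\geq(1-r)^2/2$ on $[0,1]$, a rough site $x$ contributes at least $\theta\eta^2q(x)/(2R^2)$ to \eqref{en1} or to \eqref{en2}. \fin

\medskip
The next lemma carries the value of $H$ from a typical site to the weighted sites of its fibre.

\begin{lemme}\label{thick}
There is $B\subset\Lambda_0$ with $q(B)\leq CR^4H(o)$ such that, for all $x\in\Lambda_0\setminus B$ and all fibres $\ell\ni x$,
$$H(x)\leq4\sum_{y\in\ell\cap\Lambda}w_a(\ell,y)H(y).$$
\end{lemme}

\noindent\textit{Proof of the lemma:}
Take $x\in\Lambda_0$, a fibre $\ell\ni x$ and one of the two directions along $\ell$. List the successive sites $x=x_0,x_1,\dots$ and stop at the first $j\geq0$ such that
$$x_j\mbox{ is rough},\qquad\mbox{or}\quad V(x_j)=V(x)-a,\qquad\mbox{or}\quad j=R.$$
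The sites preceding the last one are not rough, and $(1-1/R)^R\geq1/4$. Hence every listed site $y$, including the last, lies in $\Lambda_0$ and satisfies
\begin{equation}\label{along}
H(y)\geq H(x)/4,\qquad f(y)\geq f(x)/4,\qquad\mu(y)\geq\mu(x)/(NR).
\end{equation}
The third inequality comes from $V(y)\geq V(x)-a$.

Put $x$ in $B$ if, for some fibre and some direction, the last site $y$ is rough. As $q=\mu fH$, we then have $q(x)\leq16NR\,q(y)$. A given $y$ arises in this way from at most $d(2R+1)$ sites $x$. Lemma \ref{rough} now gives $q(B)\leq CR^4H(o)$.

Let $x\in\Lambda_0\setminus B$. If $j=R$ is reached in one direction, then $R$ sites of $\ell$ have $H\geq H(x)/4$ and weight $w_a\geq1/R$. Otherwise both explorations end at a site where $V=V(x)-a$. Lemma \ref{label} then provides a listed site of label $a$, which has $H\geq H(x)/4$ and weight $w_a\geq1$. The inequality follows in both cases. \fin

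\medskip
Let $K$ and $\xi$ be given by Definition \ref{disp} for our value of $t$; they do not depend on $o$. Let $K_\Lambda$ be the restriction of $K$ to $\Lambda$, and set
$$h(x)=\sum_{n\geq0}K_\Lambda^n(x,o)=H(x)e^{\xi\cdot\Pi(x-o)},\qquad U=U_a(o)=\sum_{y\in\Lambda}W_a(y)h(y).$$
The following step replaces the local maximum principle used for balanced operators \cite{kt}.

\begin{lemme}\label{onescale}
We have $p\leq CR^{-4}G_\Lambda(o,o)+CU/t$.
\end{lemme}

\noindent\textit{Proof of the lemma:}
Assume $p>0$. For $u>0$, let $A(u)=\{x\in\Lambda_0\setminus B~|~h(x)>u\}$. The factor $e^{\xi\cdot\Pi(x-o)}$ varies by a bounded ratio along a fibre. By Lemma \ref{thick}, every fibre $\ell$ meeting $A(u)$ thus satisfies $\sum_{y\in\ell\cap\Lambda}w_a(\ell,y)h(y)\geq u/C$. There are at most $CU/u$ such fibres, so $\Pi(A(u))$ is covered by at most $CU/u$ unit discs. By \eqref{occ},
\begin{equation}\label{occA}
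\sup_{x\in\Lambda}\ \sum_{n\geq0}\sum_{y\in A(u)}K_\Lambda^n(x,y)\leq C\sqrt{tU/u}.
\end{equation}

Let $(X_s)$ be the killed chain with kernel $K_\Lambda$, started at $o$. For $0\leq s\leq t$, set
$$Y_s=\sum_{n\geq t-s}K_\Lambda^n(X_s,o),$$
with $Y_s=0$ once the chain has been killed. This is a bounded non-negative martingale with $Y_0=p$. If $Y_s>0$, then $X_s\in\Lambda_0$ and $Y_s\leq h(X_s)$. The exponential factors cancel on closed paths, so
$$\sum_{s<t}\Eq[Y_s\,;X_s\in B]\leq\sum_{x\in B}\sum_{s\geq0}K_\Lambda^s(o,x)h(x)=q(B).$$

For $i\geq0$, let $\tau_i$ be the first $s\leq t$ with $Y_s\geq4^ip$, and $\tau_i=\infty$ if there is none. Then $\tau_0=0$, and Doob's inequality gives $\Pq(\tau_i<\infty)\leq4^{-i}$. When $\tau_i\leq s<\tau_{i+1}$, we have $Y_s<4^{i+1}p$ and at least one of the following holds:
$$X_s\in B,\qquad Y_s\leq2^ip/8,\qquad X_s\in A(2^ip/8).$$
For the third case we apply the strong Markov property at $\tau_i$, followed by \eqref{occA}. Altogether,
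\begin{align*}
tp=\sum_{s<t}\Eq Y_s&\leq q(B)+t\sum_{i\geq0}4^{-i}\,\frac{2^ip}{8}+\sum_{i\geq0}4^{-i}\cdot4^{i+1}p\cdot C\sqrt{\frac{8tU}{2^ip}}\\
&\leq q(B)+\frac{tp}{4}+C\sqrt{tpU}\leq q(B)+\frac{tp}{2}+CU.
\end{align*}
It remains to use $q(B)\leq CR^4G_\Lambda(o,o)$ and $t=R^8$. \fin

\medskip
We now sum over $o$ and over $a$. Let $T=\sum_{o\in\Lambda}G_\Lambda(o,o)<\infty$. The row sums of $K$ give $\sum_{o}\sum_nK_\Lambda^n(y,o)\leq2t$ for every $y$, hence $\sum_oU_a(o)\leq2t\sum_yW_a(y)$. By Lemma \ref{onescale},
$$\sum_{o\in\Lambda}p_a(o)\leq CN^{-4a}\,T+C\sum_{y\in\Lambda}W_a(y).$$
For $N^{8a}\leq n<N^{8(a+1)}$ we have $\theta^n\geq4^{-N^8}$. So for every $a_0\geq1$, using \eqref{budget},
$$T\leq N^{8a_0}|\Lambda|+4^{N^8}\sum_{a\geq a_0}\sum_{o\in\Lambda}p_a(o)\leq N^{8a_0}|\Lambda|+CN^{-4a_0}\,T+C|\Lambda|,$$
where $C$ does not depend on $a_0$. Choosing $a_0$ with $CN^{-4a_0}\leq1/2$ proves \eqref{tr}. \fin

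\bigskip\noindent
- {\it Proof of Theorem \ref{trace} a).} Let $\Pi x=(u_1\cdot x,u_2\cdot x)$ and $\sigma(x)=(u_1+u_2)\cdot x$. By assumption $|\Pi\varepsilon(x)|\leq\sigma(\varepsilon(x))$. We check Definition \ref{disp} with $\xi=(\beta,\beta)$, where $\beta=\eta/(4\sqrt t)$. The argument is a lattice version of the Alexandrov-Krylov occupation estimate \cite[Chapter 2]{kry}. The exponential factor serves to kill the chain when it accumulates drift.

\medskip
Every possible jump $k$ satisfies $|\beta\sigma(k)|\leq1/(2\sqrt t)$. Since $e^{-s}\leq1-s+s^2$ for $|s|\leq1$, the killing probability $\kappa(x)=1-\sum_yK(x,y)$ obeys
$$\kappa(x)\geq1-\Big(1-\frac1t\Big)\Big(1-\beta\sigma(\varepsilon(x))+\frac1{4t}\Big)\geq\frac1{2t}+\frac\beta2\,\sigma(\varepsilon(x)).$$
This proves the condition on the row sums. We also have $K(x,x\pm e_i)\geq\eta/4$, and the vector $b(x)=\sum_yK(x,y)\Pi(y-x)$ satisfies
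$$|b(x)|\leq|\Pi\varepsilon(x)|+C\beta\leq C\sqrt t\,\kappa(x).$$

Fix $x$ and put $\Gamma(y)=\sum_nK^n(x,y)$. Run the chain $X$ with kernel $K$ from $x$, let $\zeta$ be its number of jumps before it is killed, and freeze it at $X_\zeta$ afterwards. Then $\Eq(\zeta+1)=\sum\Gamma\leq2t$ and $\sum\Gamma\kappa=1$. Subtracting from $\Pi X$ its compensator leaves a martingale with bounded increments, which is constant from time $\zeta+1$ on. Therefore
\begin{equation}\label{spread}
\sum_y\Gamma(y)|b(y)|\leq C\sqrt t\qquad\mbox{and}\qquad\Eq|\Pi X_\zeta-\Pi x|\leq C\sqrt t.
\end{equation}

Choose $r>0$ so that the convex hull of the points $\pm\Pi e_i$ contains the closed disc of radius $2r$ centred at $0$. It is enough to prove \eqref{occ} when $\Pi(A)$ is covered by $M$ discs of radius $r$, with distinct centres $z_j$. Take $\varphi$ from Lemma \ref{alex}. For $y\in\Z^d$, pick $\nu\in\partial\varphi(\Pi y)$, so that $|\nu|\leq\sqrt M$, and set
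$$\psi(z)=\varphi(\Pi y+z)-\varphi(\Pi y)-\nu\cdot z\geq0,\qquad m(y)=\max_{i,\pm}\psi(\pm\Pi e_i).$$
By convexity, $0\leq\psi\leq m(y)$ on the disc of radius $2r$. The subgradients of $\psi$ on the disc of radius $r$ thus have norm at most $m(y)/r$. If $y\in A$, it follows that some $\partial\varphi(z_j)$ lies in a disc of radius $m(y)/r$, which forces $m(y)\geq r/2$. Hence, for every $y$,
$$\Delta(y):=\sum_{y'}K(y,y')\big(\varphi(\Pi y')-\varphi(\Pi y)\big)\geq\nu\cdot b(y)+\frac\eta4\,m(y)\geq-\sqrt M\,|b(y)|+\frac{\eta r}8\,1_A(y).$$
On the other hand $\sum_y\Gamma(y)\Delta(y)=\Eq\,\varphi(\Pi X_\zeta)-\varphi(\Pi x)\leq\sqrt M\,\Eq|\Pi X_\zeta-\Pi x|$. With \eqref{spread}, this gives $\sum_{y\in A}\Gamma(y)\leq C\sqrt{tM}$. Proposition \ref{main} applies. \fin

\bigskip\noindent
- {\it Proof of Theorem \ref{trace} b).} Take $\Pi x=(x_1,x_2)$ and $\xi=0$. Each step can be sampled as follows: with probability $4\eta$ it is uniform on $\{\pm e_1,\pm e_2\}$, and otherwise it follows a residual law. The residual law does not depend on $(x_1,x_2)$, so the two kinds of steps commute. Thus $S_n$ has the law of $S'_{n-B_n}+Z_{B_n}$, where the residual walk $S'$, the planar simple random walk $Z$ and the binomial variable $B_n$ with parameters $(n,4\eta)$ are independent. Consequently
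$$\sup_{x,z}\Pq_x(\Pi S_n=z)\leq C\,\Eq\frac1{B_n+1}\leq\frac C{n+1}.$$
If $\Pi(A)$ is covered by $M$ unit discs, then $\Pq_x(S_n\in A)\leq\min\{1,CM/(n+1)\}\leq\sqrt{CM/(n+1)}$. Multiplying by $(1-1/t)^n$ and summing gives \eqref{occ}, and Proposition \ref{main} applies. \fin

\bigskip\noindent
- {\it Proof of Theorems \ref{cone} i) and \ref{strat} i), and of Corollary \ref{coro}.} Let $\cC^*=\{u~|~u\cdot z\geq0,\ \forall z\in\cC\}$. As $\cC=\cC^{**}$, the cone $\cC$ contains the orthogonal complement of $\cC^*$. If $\cC$ contains no hyperplane, then $\cC^*$ contains two linearly independent unit vectors, and condition $a)$ of Theorem \ref{trace} holds a.s. In both theorems we therefore have \eqref{tr} a.s., with a deterministic constant.

Let $\Lambda_L=[-L,L]^d\cap\Z^d$ and $k<L$. For $x\in\Lambda_{L-k}$ we have $G_{\Lambda_L}(x,x)\geq G_{x+\Lambda_k}(x,x)$. Stationarity gives
$$|\Lambda_{L-k}|\ \E\,G_{\Lambda_k}(0,0)\leq C|\Lambda_L|.$$
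Letting $L\to\infty$ and then $k\to\infty$, we get $\E\,G(0,0)\leq C$.

In Corollary \ref{coro} $i)$, the drifts lie in a subspace of dimension $d-2$. In $ii)$, they lie in a closed cone generated by $d-1$ vectors. If this cone contained a hyperplane, these vectors would form a basis of it, and the cone would be a proper subset of that hyperplane, which is absurd. \fin

\bigskip\noindent
- {\it Proof of Theorem \ref{cone} ii).} We build a hierarchical potential, in the spirit of \cite{bd,tan}, in such a way that the drift stays exactly in a given hyperplane $u^\perp\subset\cC$, $|u|=1$. Let $J:\R^d\to\R^{d-1}$ be the orthogonal projection on $u^\perp$, read in an orthonormal basis. For $j\geq1$, let $L_j=10^{4j}$, and let the $U_j$ be independent and uniform on $[0,L_j)^{d-1}$. With distances in the supremum norm, set
$$\psi_j(y)=100^{-j}\,\mbox{dist}(y,U_j+L_j\Z^{d-1})\in[0,100^j/2],\qquad\psi=\sum_{j\geq1}(\psi_j-\psi_j(0)).$$
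The function $\psi$ is $1$-Lipschitz and has stationary increments.

For neighbours $x,x'$, let $c(x,x')$ be the integral of $e^{-\psi(Jz)}$ over the common face of the unit cubes centred at $x$ and $x'$. The walk with these conductances defines a stationary environment satisfying Hypothesis \ref{hypo}. The vector field $e^{-\psi(Jz)}u$ is divergence-free, so its flux out of each cube vanishes:
$$\sum_iu_i\big(c(x,x+e_i)-c(x,x-e_i)\big)=0.$$
This says that $\varepsilon(x)\in u^\perp$.

The events $\{\psi_j(0)\leq100^j/8\}$ are independent and have probability $4^{1-d}$, so a.s.\ infinitely many of them occur. Take such a $j$, and let $D$ be the closed cube of side $L_j$ that is centred at a point of $U_j+L_j\Z^{d-1}$ and contains $0$. On $D$,
$$\sum_{i\neq j}|\psi_i-\psi_i(0)|\leq\sum_{i<j}100^i/2+\sum_{i>j}100^{-i}L_j\leq100^j/66.$$
As $\psi_j=100^j/2$ on $\partial D$, we get $\psi\geq100^j/3$ on $\partial D$ and $\psi\geq-100^j/6$ on $D$.

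Set $T=\exp(100^j/4)$ and $\phi(x)=1_{\{Jx\in D\}}\max\{0,1-|u\cdot x|/T\}$. This function has finite support and $\phi(0)=1$. It varies along at most $CL_j^{d-1}T$ edges. Separating the edges whose endpoints both project into $D$ from those whose projection crosses $\partial D$, we bound its Dirichlet energy by
$$CL_j^{d-1}T\big(T^{-2}e^{100^j/6}+e^{-100^j/3}\big)=2CL_j^{d-1}e^{-100^j/12}.$$
This tends to $0$, so the walk is a.s.\ recurrent by the Dirichlet principle. Finally, replace the law of the environment by a typical ergodic component. \fin

\bigskip\noindent
- {\it Proof of Theorem \ref{strat} ii).} The projection $(Y_n)$ of the walk on $\Z^{d-1}$ is a Markov chain. Its kernel $Q$ does not involve the $\alpha_y$, and $Q(y,y)=r_y\geq2\eta$. Let $\mathcal R_n=\{Y_0,\dots,Y_n\}$. Let $m_y$ be the number of steps from $y$ to itself up to time $n$, and put $m=\sum_ym_y$. Then $m$ dominates a binomial variable with parameters $(n,2\eta)$, so $\Pq_0(m<\eta n)$ is exponentially small in $n$, uniformly in the environment.

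\medskip
Given the environment and $Y$, the last coordinate of $S_n$ is a sum of $m$ independent signs, each taking both values with probability at least $\eta$. Its mean is $s=\sum_ym_y\alpha_y$. For $m\geq2$, split the signs into two groups of nearly equal size. If the sum is $0$, then one group deviates from its mean by at least $|s|/2$, and the other takes a prescribed value. By Hoeffding's inequality and the usual bound on the atoms of such a sum, this has probability at most $Cm^{-1/2}e^{-s^2/(8m)}$.

We now average over the $\alpha_y$, using a result of Rogozin and Ball (see \cite{rv}): if independent variables $\alpha_y$ have densities bounded by $\rho$ and $\sum c_y^2=1$, then $\sum c_y\alpha_y$ has a density bounded by $\sqrt2\rho$. So $s$ has a density at most $C(\sum m_y^2)^{-1/2}\leq C\sqrt{|\mathcal R_n|}/m$, where $C$ now depends on $\rho$. Integrating, we obtain
\begin{equation}\label{loops}
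\E\,G(0,0)\leq C+C\sum_{n\geq1}\frac1n\,\E\,\Eq_0\big[\sqrt{|\mathcal R_n|}\,;Y_n=0\big].
\end{equation}

To bound the series we use the loop measure (see \cite[Chapter 9]{ll}). Give a closed path $\gamma=(y_0,\dots,y_n=y_0)$ the weight $w(\gamma)=n^{-1}\prod_iQ(y_i,y_{i+1})$. The closed paths in a finite set $A$ have total weight $-\log\det(I-Q_A)$. By Cramer's rule, those that visit a given $y\in A$ have total weight $\log\big((I-Q_A)^{-1}(y,y)\big)$. This is at most $\log(1/\eta)$ when $y$ has a neighbour outside $A$.

Take a box $\Lambda\subset\Z^{d-1}$ of side $L$, and remove the sites of one of its rows in order, starting from one end. We see that the closed paths in $\Lambda$ meeting this row have total weight at most $L\log(1/\eta)$. For $i=1,2$, let $n_i(\gamma)$ be the number of rows parallel to $e_i$ that $\gamma$ meets. A site is determined by its two rows, so the range of $\gamma$ satisfies $|\mathcal R(\gamma)|\leq n_1(\gamma)n_2(\gamma)$. Summing over the rows,
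$$\sum_{\gamma\subset\Lambda}w(\gamma)\sqrt{|\mathcal R(\gamma)|}\leq\frac12\sum_{\gamma\subset\Lambda}w(\gamma)\big(n_1(\gamma)+n_2(\gamma)\big)\leq|\Lambda|\log(1/\eta).$$
Take expectations, divide by $|\Lambda|$ and let $L\to\infty$. By stationarity, every partial sum of the series in \eqref{loops} is at most $\log(1/\eta)$. \fin

\section{Concluding remarks}

\noindent
$i)$ The conjecture for general i.i.d.\ environments is not settled here. For nearest-neighbour jumps, let $\cC$ be the closed convex cone generated by the support of $\varepsilon(0)$. When $\cC$ is a half-space, transience follows from Kalikow's criterion \cite{kal,sz}. By Theorem \ref{cone} $i)$, the only cases left are those where $\cC$ is a hyperplane or the whole space. Theorem \ref{cone} $ii)$ shows that a proof in these cases must use more than stationarity and ergodicity. The natural next case is an i.i.d.\ environment with a single balanced coordinate.

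\medskip\noindent
$ii)$ Proposition \ref{main} does not ask where the dispersion comes from. As in the proof of Theorem \ref{trace} $b)$, a stationary environment is transient as soon as some planar projection of $S_n$ falls in any given unit disc with probability at most $C/(n+1)$, uniformly in the starting point and in the environment.

\medskip\noindent
$iii)$ The bound on the size of the jumps was used only to verify Definition \ref{disp} under condition $a)$. Theorem \ref{strat} $i)$ therefore holds for arbitrary jump laws with $\omega(x,\pm e_i)\geq\eta$, without any moment assumption.

\end{document}
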